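\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Gaussian isoperimetry for convex sets\\ under log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lem}{Lemma}

\def\er{{\mathbb R}}
\def\Ex{{\mathbf E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
The isoperimetric problem for convex sets under an arbitrary isotropic
log-concave measure $\mu$ on $\er^{n}$ is considered. We show that if $\mu$
is even, then every symmetric convex set $K$ with $\mu(K)\leq 1/2$ satisfies
the Gaussian-type inequality
\[
\mu^{+}(K)\geq c\,\mu(K)\sqrt{\ln(1/\mu(K))}
\]
with a universal $c>0$. No subgaussian assumption is needed. Without symmetry
the only correction comes from the barycenter of $K$. A one-sided transport
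inequality and a logarithmic Sobolev inequality for log-concave functions are
also obtained. The reverse transport inequality is shown to fail.
\end{abstract}

\section{Introduction}
Kannan, Lov\'asz and Simonovits conjectured that an isotropic log-concave
measure satisfies $\mu^{+}(A)\geq c\mu(A)$ whenever $\mu(A)\leq 1/2$. This has
recently been proved \cite{BKL,SZ,BK}. For the Gaussian measure the right-hand
side carries an extra factor $\sqrt{\ln(1/\mu(A))}$, and one may ask how much
of this factor survives in general. It can be present for all sets only if the
linear functionals are subgaussian. That this condition is also sufficient was
conjectured by Bizeul \cite{Bi} and proved in \cite{OA}, in the equivalent
\cite{Le} form of a logarithmic Sobolev inequality. If the support has diameter
$D$, the factor $\sqrt{\ln(1/\mu(A))/D}$ is available \cite{LV}, but $D$ is
always at least $\sqrt{n}$.

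There is evidence that small convex sets behave better than arbitrary ones.
Paouris and Valettas proved subgaussian lower deviation bounds for convex
functions of Gaussian vectors and for unconditional norms of exponential
vectors \cite{PV1}; for general log-concave measures they obtained an
exponential bound \cite{PV2}. Brazitikos and E.~Milman \cite{BM} showed that
the Euclidean norm has a subgaussian lower tail under every isotropic
log-concave measure. This raises the question whether all small symmetric
convex sets satisfy the Gaussian isoperimetric inequality under all even
isotropic log-concave measures. We have not seen it stated as a formal
conjecture, and the best dimension-free bound known to us in this generality is
$\mu^{+}(K)\geq c\mu(K)$. We answer the question affirmatively, as a special
case of an estimate for all convex sets (Section 2). We then derive logarithmic
Sobolev and deviation inequalities (Section 3), and we show that the phenomenon
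is one-sided (Section 4).

We first fix the terminology and list the tools. A {\em log-concave measure} is
a probability measure on $\er^{n}$ with a log-concave density. We write
$b(\nu)$ and $\Cov(\nu)$ for the barycenter and the covariance matrix of $\nu$,
and call $\mu$ {\em isotropic} if $b(\mu)=0$ and $\Cov(\mu)=I$. For a set $A$
put $A_{t}=\{x\colon d(x,A)\leq t\}$ and
\[
\mu^{+}(A)=\liminf_{t\to 0^{+}}\frac{\mu(A_{t})-\mu(A)}{t},\qquad
\mu_{A}=\frac{\mu(\,\cdot\,\cap A)}{\mu(A)}.
\]
The relative entropy is $H(\nu|\mu)=\int\ln\frac{d\nu}{d\mu}\,d\nu$, and
$+\infty$ if $\nu$ is not absolutely continuous with respect to $\mu$. Gibbs'
inequality says that for $\nu$-integrable $\varphi$
\begin{equation}
\label{gibbs}
\ln\int e^{\varphi}d\mu\geq\int\varphi\,d\nu-H(\nu|\mu).
\end{equation}
A log-concave density decays exponentially, so if $\mu$ is log-concave and
$H(\nu|\mu)<\infty$, then $\nu$ has a finite first moment. We use freely
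Pr\'ekopa's theorem \cite{Pr} that marginals of log-concave functions are
log-concave, and the fact that the Gaussian density maximizes the entropy
$-\int g\ln g$ among densities with a given covariance.

The KLS theorem \cite[Theorem 1.1]{BKL} gives a universal constant $C_{0}$ such
that for every log-concave $\nu$ and every locally Lipschitz $f\in L^{2}(\nu)$
\begin{equation}
\label{kls}
\Var_{\nu}(f)\leq C_{0}\|\Cov(\nu)\|_{\rm op}\int|\nabla f|^{2}d\nu.
\end{equation}

The slicing theorem of Klartag and Lehec \cite{KL}, in its functional form,
gives a universal constant $L\geq 1$ such that every log-concave probability
density $h$ on $\er^{k}$ with covariance matrix $A$ satisfies
\begin{equation}
\label{slicing}
\sup h\leq L^{k}(\det A)^{-1/2}.
\end{equation}

From now on $\mu$ is an isotropic log-concave measure on $\er^{n}$, and
\[
\lambda=32\pi eL^{2},\qquad C_{1}=\sqrt{6C_{0}(2\lambda+1)}.
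\]

\section{Main results}

\begin{Th}
\label{transport}
For every probability measure $\nu$ with $H(\nu|\mu)<\infty$ and every convex
$1$-Lipschitz function $f$ on $\er^{n}$,
\begin{equation}
\label{main}
\int f\,d\mu-\int f\,d\nu\leq C_{1}\Big(\sqrt{H(\nu|\mu)}+|b(\nu)|\Big).
\end{equation}
\end{Th}

The supremum of the left-hand side over $f$ is the barycentric transport cost
of Gozlan, Roberto, Samson and Tetali \cite{GRST}. Linear functions show that
it is at least $|b(\nu)|$.

One would like to bound the Laplace transform of $-f$ by applying (\ref{kls})
to the log-concave measures proportional to $e^{-tf}\mu$. Their covariance,
however, may be very large (see Section 4). We therefore insert a Gaussian
factor, chosen by a variational problem. Let ${\cal Q}$ be the set of symmetric
$n\times n$ matrices with $0\leq Q\leq I$. For $Q\in{\cal Q}$ and a convex
Lipschitz function $f$ that is bounded below, let
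\[
F(f,Q)=\ln\int e^{-f(x)-\langle Qx,x\rangle/2}d\mu(x)+\lambda\tr Q.
\]
Gaussian tilts are the main tool of \cite{BM}, following work of Brazitikos. A
convex reweighting of a similar flavour appears in \cite[Section 10]{RH}, where
it is attributed to Song and Zhang.

The proof of Theorem \ref{transport} needs three lemmas. The first one limits
the number of directions in which the variance can be large.

\begin{lem}
\label{eigen}
If $\nu$ is log-concave and $a_{1},\ldots,a_{n}$ are the eigenvalues of
$\Cov(\nu)$, then
\[
\sum_{i\colon a_{i}>\lambda}\ln\frac{a_{i}}{\lambda}\leq 2H(\nu|\mu).
\]
\end{lem}

{\bf Proof.} Let $E$ be spanned by the eigenvectors with $a_{i}>\lambda$. We may
assume that $k=\dim E\geq 1$ and $H(\nu|\mu)<\infty$. Let $g$ and $h$ be the
densities of the marginals of $\mu$ and $\nu$ on $E$. Since $g$ is isotropic
and $\ln g$ is concave, Jensen's inequality gives
\[
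\ln g(0)\geq\int g\ln g\geq-\frac{k}{2}\ln(2\pi e).
\]
Also $\sqrt{g(0)g(x)}\leq g(x/2)$, and therefore
\[
\int\sqrt{g}\leq 2^{k}g(0)^{-1/2}\leq 2^{k}(2\pi e)^{k/4}.
\]
Relative entropy does not increase when we pass to marginals. Using Jensen's
inequality once more and then (\ref{slicing}), we obtain
\begin{align*}
H(\nu|\mu)&\geq\int h\ln\frac{h}{g}
 =-\int h\ln h-2\int h\ln\frac{\sqrt{g}}{h}
 \geq-\ln\sup h-2\ln\int\sqrt{g}\\
&\geq\frac{1}{2}\sum_{i\colon a_{i}>\lambda}\ln a_{i}
 -k\ln\big(4L\sqrt{2\pi e}\big)
 =\frac{1}{2}\sum_{i\colon a_{i}>\lambda}\ln\frac{a_{i}}{\lambda}.
\end{align*}

\vspace{-1.5ex}\hfill$\Box$

\medskip

The next lemma shows that the Gaussian factor is cheap. Its proof decomposes
$\nu$ according to a noisy linear observation. This is Eldan's stochastic
localization \cite{El} at a fixed time, in the information-theoretic form of
\cite{AM}.

\begin{lem}
\label{lower}
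Let $f$ be convex, Lipschitz and bounded below, and let $H(\nu|\mu)<\infty$.
Then for every $Q\in{\cal Q}$
\[
F(f,Q)\geq-\int f\,d\nu-3H(\nu|\mu)-\frac{1}{2}|b(\nu)|^{2}.
\]
\end{lem}

{\bf Proof.} We first reduce to the case of log-concave $\nu$. Since $\nu$ has a
density, the point $b=b(\nu)$ lies in the interior of the convex support of
$\mu$. Hence the function
\[
N(\theta)=\int e^{\langle\theta,x-b\rangle-f(x)/3}d\mu(x)\in(0,\infty]
\]
tends to infinity as $|\theta|\to\infty$. It is lower semicontinuous and finite
at $0$, so it attains its minimum at some $\theta_{0}$. The measure
\[
d\nu'=N(\theta_{0})^{-1}e^{\langle\theta_{0},x-b\rangle-f(x)/3}d\mu
\]
is log-concave, so it has an exponential moment. Thus $N$ is finite and smooth
near $\theta_{0}$, and $\nabla N(\theta_{0})=0$ means that $b(\nu')=b$. We have
\[
\int f\,d\nu+3H(\nu|\mu)=3H(\nu|\nu')-3\ln N(\theta_{0})
\geq-3\ln N(\theta_{0})=\int f\,d\nu'+3H(\nu'|\mu).
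\]
So we may replace $\nu$ by $\nu'$ and assume that $\nu$ is log-concave.

Put $A=\Cov(\nu)$, $R=Q^{1/2}$, $S=I+RAR$ and $T=I-S^{-1}$. By Pr\'ekopa's
theorem the finite function
\[
\Phi(y)=\ln\int e^{-f(x)-|Rx-y|^{2}/2}d\mu(x)
\]
is concave on $\er^{n}$. Let $Y$ have the law $\nu$, let $G$ be an independent
standard Gaussian vector, and let $Z=R(Y-b)+G$. Then $Z$ is centered with
covariance $S$. Denote by $\nu_{z}$ the conditional law of $Y$ given $Z=z$.
Jensen's inequality, followed by (\ref{gibbs}) for each $\nu_{z}$, gives
\begin{equation}
\label{channel}
\Phi(0)\geq\Ex\Phi(TZ)\geq
-\Ex f(Y)-\frac{1}{2}\Ex|RY-TZ|^{2}-\Ex H(\nu_{Z}|\mu).
\end{equation}
If $\phi$ and $q$ are the densities of $G$ and $Z$, then
$d\nu_{z}/d\nu=\phi(z-R(x-b))/q(z)$. Hence
\[
\Ex H(\nu_{Z}|\mu)=H(\nu|\mu)+\Ex\ln\phi(G)-\Ex\ln q(Z)
\leq H(\nu|\mu)+\frac{1}{2}\ln\det S.
\]
The vector $RY-TZ=Rb+S^{-1}R(Y-b)-TG$ has mean $Rb$ and covariance
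\[
S^{-1}(S-I)S^{-1}+(I-S^{-1})^{2}=I-S^{-1}.
\]
Since $Q\leq I$ and $1-1/s\leq\ln s$, it follows that
$\Ex|RY-TZ|^{2}\leq|b|^{2}+\ln\det S$. Thus (\ref{channel}) yields
\begin{equation}
\label{logdet}
\Phi(0)\geq-\int f\,d\nu-H(\nu|\mu)-\frac{1}{2}|b|^{2}-\ln\det S.
\end{equation}

It remains to estimate $\det S$. Let $B$ have the same eigenvectors as $A$ and
the eigenvalues $\max(1,a_{i}/\lambda)$. Then $A\leq\lambda B$ and
$B^{-1}\leq I$, so
\[
\det S\leq\det(I+\lambda RBR)=\det B\,\det(B^{-1}+\lambda Q)
\leq\det B\,\det(I+\lambda Q).
\]
By Lemma \ref{eigen} we get $\ln\det S\leq 2H(\nu|\mu)+\lambda\tr Q$. As
$F(f,Q)=\Phi(0)+\lambda\tr Q$, the assertion follows from
(\ref{logdet}).\hfill$\Box$

\begin{lem}
\label{upper}
Let $f$ be convex, $1$-Lipschitz and bounded below. Then for $t\geq 0$
\[
\Psi(t):=\min_{Q\in{\cal Q}}F(tf,Q)\leq
-t\int f\,d\mu+\frac{1}{2}C_{0}(2\lambda+1)t^{2}.
\]
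\end{lem}

{\bf Proof.} The function $(t,Q)\mapsto F(tf,Q)$ is continuous on
$[0,\infty)\times{\cal Q}$ and smooth in $t>0$. As ${\cal Q}$ is compact, the
minimum exists and $\Psi$ is continuous. By Jensen's inequality
$F(0,Q)\geq(\lambda-\frac{1}{2})\tr Q\geq 0=F(0,0)$, so $\Psi(0)=0$.

Fix $t_{0}>0$ and let $Q$ be a minimizer for $t=t_{0}$. Let $\tau$ be the
log-concave measure proportional to $e^{-t_{0}f-\langle Qx,x\rangle/2}\mu$. We
claim that
\begin{equation}
\label{covbound}
\|\Cov(\tau)\|_{\rm op}\leq 2\lambda+1.
\end{equation}
Let $E=\ker(I-Q)$. If $v\in E^{\perp}$ is a unit vector, then
$Q+\varepsilon vv^{T}\in{\cal Q}$ for small $\varepsilon>0$. The right
derivative of $F(t_{0}f,Q+\varepsilon vv^{T})$ at $\varepsilon=0$ is therefore
nonnegative, that is,
\[
\int\langle x,v\rangle^{2}d\tau\leq 2\lambda.
\]
If $v\in E$ is a unit vector, then $Q-vv^{T}\geq 0$. By Pr\'ekopa's theorem the
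density of $\langle x,v\rangle$ under $\tau$ is then $e^{-s^{2}/2}$ times a
log-concave function of $s$, and by the Brascamp--Lieb inequality \cite{BL} its
variance is at most $1$. For a general unit vector $v=v_{1}+v_{2}$ with
$v_{1}\in E^{\perp}$ and $v_{2}\in E$, the standard deviation of
$\langle x,v\rangle$ is thus at most
$\sqrt{2\lambda}|v_{1}|+|v_{2}|\leq\sqrt{2\lambda+1}$. This proves
(\ref{covbound}). With this $Q$ held fixed, (\ref{kls}) gives
\begin{equation}
\label{second}
\frac{d^{2}}{dt^{2}}F(tf,Q)\Big|_{t=t_{0}}=\Var_{\tau}(f)\leq C_{0}(2\lambda+1).
\end{equation}

Let $a>C_{0}(2\lambda+1)$. We show that $u(t)=\Psi(t)-at^{2}/2$ is concave.
Otherwise, for some affine $\ell$, the continuous function $u-\ell$ has a local
minimum at some $t_{0}>0$. Take a minimizer $Q$ for this $t_{0}$. The smooth
function $F(tf,Q)-at^{2}/2-\ell(t)$ dominates $u-\ell$ and agrees with it at
$t_{0}$, so it also has a local minimum at $t_{0}$. But by (\ref{second}) its
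second derivative there is negative, a contradiction.

Since $u$ is concave and $u(0)=0$, for $t>0$ we have
\[
\frac{u(t)}{t}\leq\lim_{s\to 0^{+}}\frac{u(s)}{s}\leq
\lim_{s\to 0^{+}}\frac{F(sf,0)}{s}=-\int f\,d\mu.
\]
Now let $a$ decrease to $C_{0}(2\lambda+1)$.\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{transport}.} Replacing $f$ by $\max(f,-m)$ and letting
$m\to\infty$, we may assume that $f$ is bounded below. Lemma \ref{lower} for the
function $tf$ and Lemma \ref{upper} give, for all $t>0$,
\[
t\Big(\int f\,d\mu-\int f\,d\nu\Big)\leq
3H(\nu|\mu)+\frac{1}{2}|b(\nu)|^{2}+\frac{1}{2}C_{0}(2\lambda+1)t^{2}.
\]
Dividing by $t$ and optimizing, we bound the difference of the integrals by
\[
\sqrt{C_{0}(2\lambda+1)\big(6H(\nu|\mu)+|b(\nu)|^{2}\big)},
\]
which implies (\ref{main}).\hfill$\Box$

\medskip

We now turn to isoperimetry. The passage from concentration to isoperimetry for
log-concave measures was studied in general by E.~Milman \cite{Mi}. For a convex
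set it only takes the log-concavity of the measure of its neighborhoods.

\begin{Th}
\label{isop}
Let $K$ be a convex set with $0<\mu(K)=e^{-p}\leq 1/2$. Then
\begin{equation}
\label{isogen}
\mu^{+}(K)\geq\frac{1}{8C_{1}}\,\mu(K)\,\frac{p}{\sqrt{p}+|b(\mu_{K})|}.
\end{equation}
In particular, if $\int_{K}x\,d\mu=0$, for instance if $\mu$ is even and $K$ is
symmetric, then
\begin{equation}
\label{isosym}
\mu^{+}(K)\geq\frac{1}{8C_{1}}\,\mu(K)\sqrt{\ln\frac{1}{\mu(K)}}.
\end{equation}
\end{Th}

{\bf Proof.} The boundary of $K$ has measure zero, so we may assume that $K$ is
closed. We have $H(\mu_{K}|\mu)=p$, and $d(x,K)$ is a convex $1$-Lipschitz
function that vanishes on $K$. By Theorem \ref{transport}
\begin{equation}
\label{dist}
\int d(x,K)\,d\mu\leq C_{1}\big(\sqrt{p}+|b(\mu_{K})|\big).
\end{equation}
Let $r$ be four times the right-hand side. Markov's inequality gives
$\mu(K_{r})\geq 3/4$, and since $p\geq\ln 2$,
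\[
\ln\mu(K_{r})-\ln\mu(K)\geq p-\ln\frac{4}{3}\geq\frac{p}{2}.
\]
The set $\{(x,t)\colon d(x,K)\leq t\}$ is convex, so $t\mapsto\ln\mu(K_{t})$ is
concave on $[0,\infty)$. Hence
\[
\mu(K_{t})\geq e^{tp/(2r)}\mu(K)\quad\mbox{ for }0\leq t\leq r,
\]
and (\ref{isogen}) follows as $t\to 0^{+}$.\hfill$\Box$

\section{Some consequences}

A general log-concave measure satisfies no logarithmic Sobolev inequality. For
log-concave test functions the barycenter is again the only obstacle.

\begin{Th}
\label{lsi}
Let $g\geq 0$ be a bounded, Lipschitz, log-concave function with
$\int g^{2}d\mu=1$. Put $b=\int xg^{2}d\mu$ and
${\cal E}=\int|\nabla g|^{2}d\mu$. Then, with a universal constant $C$,
\[
\int g^{2}\ln g^{2}\,d\mu\leq C\big({\cal E}+|b|\sqrt{\cal E}\big).
\]
In particular, if $b=0$, for instance if $\mu$ and $g$ are even, then
\[
\int g^{2}\ln g^{2}\,d\mu\leq C\int|\nabla g|^{2}d\mu.
\]
\end{Th}

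{\bf Proof.} Let $\rho=g^{2}$, $\nu=\rho\mu$ and $H=H(\nu|\mu)$. The function
\[
M(w)=e^{w}\mu(\rho>e^{w}),\qquad w\in\er,
\]
is log-concave, because the set $\{(x,w)\colon\ln\rho(x)>w\}$ is convex. It is
the density of $W=\ln\rho(Y)-\xi$, where $Y$ has the law $\nu$ and $\xi$ is an
independent standard exponential variable. We have $\Ex W=H-1$, and
$\Ex W_{-}\leq 1$ since $M(w)\leq e^{w}$. Hence $\Ex|W|\leq H+1$. By Borell's
lemma \cite{Bo} the $L^{2}$ norm of a log-concave random variable is at most a
universal multiple of its $L^{1}$ norm. So there is a universal $\beta\geq 1$
such that
\begin{equation}
\label{ltwo}
\int(\ln\rho)^{2}d\nu\leq\beta H^{2}\quad\mbox{ if }H\geq 1.
\end{equation}
Put $H_{0}=8\ln(4\beta)>1$.

Suppose first that $H\geq H_{0}$. From (\ref{ltwo}) and the inequality
$(s-\beta H)_{+}\leq s^{2}/(4\beta H)$ we get
\[
\int\min(\ln\rho,\beta H)\,d\nu\geq\frac{3H}{4}.
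\]
Let $D=\sqrt{H}+|b|$, $\kappa=H/(4C_{1}D)$ and
\[
u(x)=\sup_{y}\big[\min(\ln\rho(y),\beta H)-\kappa|x-y|\big].
\]
This function is concave and $\kappa$-Lipschitz, and
$\min(\ln\rho,\beta H)\leq u\leq\beta H$. Theorem \ref{transport} for
$f=-u/\kappa$ gives
\[
\int u\,d\mu\geq\int u\,d\nu-\kappa C_{1}D\geq\frac{H}{2},
\]
and therefore $\mu(u>H/4)\geq 1/(4\beta)$. If $u(x)>H/4$, there is a point $y$
with $\rho(y)>e^{H/4}$ and $|x-y|\leq r:=\beta H/\kappa=4\beta C_{1}D$. Define
\[
\rho_{t}(x)=\sup_{|y-x|\leq t}\rho(y),\qquad \Gamma(t)=\ln\int\rho_{t}\,d\mu.
\]
We have shown that $\Gamma(r)\geq H/4-\ln(4\beta)\geq H/8$.

On the other hand, $(x,t)\mapsto\rho_{t}(x)$ is log-concave on
$\er^{n}\times[0,\infty)$, so $\Gamma$ is concave, and $\Gamma(0)=0$. Since
$\rho$ is Lipschitz, the quotients $(\rho_{t}-\rho)/t$ are uniformly bounded and
tend to $|\nabla\rho|$ almost everywhere as $t\to 0^{+}$. Thus
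\[
\frac{H}{8}\leq\Gamma(r)\leq r\int|\nabla\rho|\,d\mu\leq 2r\sqrt{\cal E}.
\]
With $a=64\beta C_{1}$ this reads $H\leq a(\sqrt{H}+|b|)\sqrt{\cal E}$, which
implies $H\leq a^{2}{\cal E}+2a|b|\sqrt{\cal E}$.

Now suppose that $H<H_{0}$. As $0\leq\int g\,d\mu\leq 1$, (\ref{kls}) gives
\[
\delta:=\int(g-1)^{2}d\mu=2\Big(1-\int g\,d\mu\Big)\leq 2\Var_{\mu}(g)
\leq 2C_{0}{\cal E}.
\]
So it suffices to bound $H$ by a universal multiple of $\delta$. If
$\delta\geq 1/200$, then $H\leq 200H_{0}\delta$. If $\delta<1/200$, Chebyshev's
inequality gives
\[
M(1)\leq 7\delta,\qquad M(-1)\geq e^{-1}(1-7\delta)>\frac{1}{3}>e^{2}M(1).
\]
By log-concavity $M(w)\leq 7\delta e^{1-w}$ for $w\geq 1$. The function
$\eta(s)=s\ln s-s+1$ satisfies $\eta'(s)=\ln s$, and
$\eta(s)\leq(s-1)^{2}\leq 8(\sqrt{s}-1)^{2}$ for $0\leq s\leq e$. Therefore
\[
H=\int\eta(\rho)\,d\mu=\int\eta(\min(\rho,e))\,d\mu+\int_{1}^{\infty}wM(w)\,dw
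\leq 8\delta+14\delta.
\]

\vspace{-1.5ex}\hfill$\Box$

\medskip

Lower deviation bounds for convex functions in terms of the mean squared
gradient are known for measures that satisfy a logarithmic Sobolev or a
quadratic transport inequality \cite{BG,Sa}. In the even log-concave case no
such assumption is needed.

\begin{Cor}
Let $\mu$ be even, and let $f\colon\er^{n}\to\er$ be an even convex
$\mu$-integrable function with $0<v=\int|\nabla f|^{2}d\mu<\infty$. Then for
$t>0$
\[
\mu\Big(f\leq\int f\,d\mu-t\Big)\leq
\exp\Big(-\frac{t^{2}}{(C_{0}+C_{1}^{2})v}\Big).
\]
\end{Cor}

{\bf Proof.} The set $K=\{f\leq\int f\,d\mu-t\}$ is closed, convex and
symmetric. We may assume that $\mu(K)=e^{-p}>0$. The gradient of $d(x,K)$
vanishes almost everywhere on $K$, so by (\ref{kls}) and (\ref{dist})
\[
\int d(x,K)^{2}d\mu\leq C_{0}(1-e^{-p})+C_{1}^{2}p\leq(C_{0}+C_{1}^{2})p.
\]
If $f$ is differentiable at $x$ and $y$ is the point of $K$ nearest to $x$, then
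by convexity
\[
f(x)\leq f(y)+\langle\nabla f(x),x-y\rangle\leq
\int f\,d\mu-t+|\nabla f(x)|\,d(x,K).
\]
Integrating and applying the Cauchy--Schwarz inequality, we get
$t^{2}\leq(C_{0}+C_{1}^{2})vp$.\hfill$\Box$

\section{Counterexample to the reverse inequality}

The order in (\ref{isosym}) cannot be improved. Indeed, let $\gamma_{n}$ be the
standard Gaussian measure and $K$ the centered ball of radius $\sqrt{n}/2$. The
density decreases along rays, so $\gamma_{n}^{+}(K)\leq 2\sqrt{n}\gamma_{n}(K)$,
while $\ln(1/\gamma_{n}(K))$ is of order $n$.

Nor can any hypothesis of (\ref{isosym}) be omitted. Let $\mu$ have the density
$2^{-1/2}e^{-\sqrt{2}|x|}$ on the line and let $a$ be large. The set $[a,\infty)$
is convex but not centered, and the set $\{|x|\geq a\}$ is centered but not
convex. For both of them $\mu^{+}(A)=\sqrt{2}\mu(A)$. For $K=[-a,a]$ we have
$\mu^{+}(K)=\sqrt{2}(1-\mu(K))$, so there is no Gaussian gain for symmetric
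convex sets of measure close to $1$.

One might still hope that (\ref{main}) holds with the two integrals interchanged
when $\mu$ is even and $\nu=\mu_{K}$ for a symmetric convex set $K$. This is
false, and so the usual Talagrand transport inequality fails even for such
pairs.

\medskip

{\bf The example.} Let $\mu^{0}$ be the uniform probability measure on the double
pyramid
\[
P=\{(t,y)\in\er\times\er^{n}\colon |t|+\|y\|_{\infty}\leq 1\},
\]
and let $K^{0}=\{(t,y)\colon\|y\|_{\infty}\leq 1/2\}$. Under $\mu^{0}$ the
density of $t$ is proportional to $(1-|t|)^{n}$, so
\[
\sigma^{2}:=\int t^{2}d\mu^{0}=\frac{2}{(n+2)(n+3)}\leq\frac{2}{n^{2}}.
\]
The set $K^{0}$ contains at least a fraction $2^{-n}$ of every section of $P$
with $t$ fixed. Hence $\mu^{0}(K^{0})\geq 2^{-n}$. After conditioning on $K^{0}$
the density of $t$ becomes proportional to $\min(1/2,1-|t|)^{n}$. It takes its
maximal value on all of $[-1/2,1/2]$, so it is bounded by $1$, and the
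conditional mean of $|t|$ is at least $1/4$.

The covariance matrix of $\mu^{0}$ is diagonal. So a diagonal map carries
$\mu^{0}$ to an even isotropic log-concave measure $\mu$, the set $K^{0}$ to a
symmetric convex set $K$, and $|t|/\sigma$ to the even convex $1$-Lipschitz
function $f(x)=|x_{1}|$. We obtain
\[
\int f\,d\mu_{K}-\int f\,d\mu\geq\frac{n}{4\sqrt{2}}-1,\qquad
H(\mu_{K}|\mu)\leq n\ln 2,\qquad b(\mu_{K})=0.
\]
This rules out the reverse of (\ref{main}) with any universal constant.

The example also gives $\|\Cov(\mu_{K})\|_{\rm op}\geq n^{2}/32$. The measures
proportional to $e^{-sd(x,K)}\mu$ converge to $\mu_{K}$, together with their
moments, as $s\to\infty$. So the covariance bound (\ref{covbound}) would be false
without the Gaussian factor.

\medskip

{\bf Remark.} The proofs of (\ref{kls}) are at present preprints. In Section 2
this inequality is used only in (\ref{second}). With Klartag's published bound
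\cite{Kl} in its place, Theorems \ref{transport} and \ref{isop} hold with
$C_{1}$ replaced by $C\sqrt{\ln(n+1)}$.

\end{document}
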